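\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\tO}{\widetilde{\mathrm{O}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\latt}[1]{{\langle{#1}\rangle}}

\begin{document}

\title{Simple lattices, Poincar\'e series and free algebras of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Williams proved that the reflection groups of the simple lattices of signature $(n,2)$, $3\le n\le 10$, have free algebras of modular forms, apart from five exceptions for the discriminant kernel. We give a short proof by induction on the rank. A Poincar\'e series with simple poles extends every modular form from a Heegner divisor of small norm to the whole modular variety. This replaces the case-by-case construction of generators and the computation of their Jacobians.
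\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\begin{small}
\tableofcontents
\end{small}

\section{Introduction and statement of results}

Let $L$ be an even lattice of signature $(n,2)$. The obstructions to prescribing the divisor of a Borcherds product on $L$ are the cusp forms of weight $1+n/2$ for the dual Weil representation, and $L$ is \emph{simple} when there are none. By the classification of Bruinier--Ehlen--Freitag \cite{BEF}, there are $37$ simple lattices with $3\le n\le 10$. They are listed in Table \ref{tab:lattices}. We give a new proof of the following theorem of Wang and Williams \cite{WW}.

\begin{theorem}\label{th:main}
Suppose that $L$ is simple of signature $(n,2)$ and $3\le n\le 10$. Write $\Orth_r(L)$ and $\tO_r(L)$ for the groups generated by the reflections in $\Orth^+(L)$ and in the discriminant kernel $\tO^+(L)$, respectively.
\begin{itemize}
\item[(i)] The algebra of modular forms $M_*(\Orth_r(L))$ is free.
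\item[(ii)] The algebra $M_*(\tO_r(L))$ is free if and only if $L$ is not one of the five lattices in the last row of Table \ref{tab:lattices}.
\end{itemize}
\end{theorem}

As in \cite{WW}, part (ii) for $2U(4)\oplus A_1$ refers to weights in $\frac12\ZZ$. All the other algebras consist of forms of integral weight and trivial character.

The proof in \cite{WW} determines $26$ algebras one at a time and takes the others from earlier papers. Generators are found among theta lifts, and their Jacobian is identified with a Borcherds product with the help of a computer.

Our main tool is an extension theorem (Theorem \ref{th:extension}) which produces generators without our having to know them. Let $r\in L'$ with $1/4<Q(r)\le 1/2$. Simplicity provides a form $J$ that vanishes on the mirrors of the roots of $L$, and a form $f$ that vanishes on the Heegner divisor of $r$. If another branch $s^\perp$ of this divisor meets $r^\perp$, then $r-s$ is a root. The residue $g$ of $J/f$ along $r^\perp$ is therefore holomorphic. If the algebra attached to $r^\perp$ is free, then $g$ is automatically a cusp form of large weight. For any modular form $F$ on $r^\perp$, the product $Fg$ is then the residue of a Poincar\'e series $P$, and
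$$\widehat F=fP/J$$
is a holomorphic modular form that restricts to $F$. Thus freeness passes from $r^\perp$ to $L$, with $f$ as the new generator (Theorem \ref{th:ascent}). The same formula starts the induction from elliptic modular forms. Part (i) follows from part (ii) by Chevalley's theorem on reflection groups.

Twenty of the $32$ free algebras in part (ii) are quoted in \cite{WW} from earlier work. We still quote four of those twenty (Theorem \ref{th:quoted}), and we prove the other $28$ cases. Outside the quoted results no machine computation is involved. We do not recover the explicit generators found in \cite{WW}, which are not part of Theorem \ref{th:main}.

Reduction modulo a form with known divisor is an old method; see Freitag's proof \cite{Fr65} of Igusa's theorem. The surjectivity of the restriction map is usually shown by exhibiting theta series or lifts, and it is this step that we replace. The towers of lattices are those of \cite{WW,WW20a}. The way in which the branches of a Heegner divisor of norm at most $1/2$ intersect was noted, for another purpose, in \cite[\S 2.2]{WW21}. Invariant theory of finite reflection groups has often been used to enlarge a modular group, for instance in \cite{Run,FSM}. For lattices containing $2U$ there are also later treatments by Jacobi forms \cite{WW21} and by elliptic K3 surfaces \cite{CMW}.

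\begin{table}[htbp]
\caption{The simple lattices with $3\le n\le 10$, in the models of \cite{WW}.}\label{tab:lattices}
\renewcommand\arraystretch{1.15}
\[
\begin{array}{lcc}
L & \text{Number} & \text{Part (ii)}\\
\hline
U(a)\oplus U(b)\oplus A_1,\quad a\mid b,\ b\le 4,\ a\ne 4 & 7 & \S\ref{sec:A1}\\
\hline
2U\oplus A_l\ (2\le l\le 7),\quad 2U\oplus D_l\ (4\le l\le 8) & 11 & \S\ref{sec:towers}\\
U(a)\oplus U(2)\oplus R,\quad a=1,2,\ R=A_2,A_3,D_4 & 6 & \\
U(a)\oplus U(3)\oplus A_2,\quad a=1,3 & 2 & \\
\hline
U(a)\oplus S_8,\quad a=1,2 & 2 & \S\ref{sec:S8}\\
\hline
2U\oplus E_l\ (l=6,7,8),\quad 2U(4)\oplus A_1 & 4 & \S\ref{sec:quoted}\\
\hline
2U\oplus A_1(t)\ (t=2,3,4),\quad U(a)\oplus U(2)\oplus A_1(2)\ (a=1,2) & 5 & \S\ref{sec:exceptions}\\
\hline
\end{array}
\]
\end{table}

\section{Preliminaries}

\subsection{Lattices and reflections}

Let $L$ be an even lattice of signature $(n,2)$, with dual $L'$ and quadratic form $Q(x)=\latt{x,x}/2$. Let $\cA(L)$ be one of the two components of
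$$\{Z\in L\otimes\CC:\ \latt{Z,Z}=0,\ \latt{Z,\overline Z}<0\},$$
and let $\Orth^+(L)$ be its stabilizer in $\Orth(L)$. Every $Z\in\cA(L)$ defines a positive definite majorant
\begin{equation}\label{eq:majorant}
\|x\|_Z^2=\latt{x,x}+4\,|\latt{x,Z}|^2/|\latt{Z,\overline Z}|,\qquad |\latt{x,y}|\le\|x\|_Z\|y\|_Z .
\end{equation}

For $r\in L'$ with $Q(r)>0$ we write $\sigma_r$ for the reflection in $r$, and $r^\perp$ for the hyperplane in $\cA(L)$ that it fixes. This hyperplane is a \emph{mirror} of a group $\Gamma$ if $\sigma_r\in\Gamma$. Once $r$ is chosen, $L_0$ denotes its orthogonal complement in $L$, so that $r^\perp=\cA(L_0)$. The orthogonal projection $L'\to L_0'$ is onto, and therefore
\begin{equation}\label{eq:stabilizer}
\{\gamma\in\tO^+(L):\ \gamma r=r\}=\tO^+(L_0).
\end{equation}

A \emph{root} is a vector $v\in L$ with $Q(v)=1$. The reflections in $\tO^+(L)$ are those in roots, and we abbreviate $W(L)=\tO_r(L)$. This is a normal subgroup of $\Orth^+(L)$. If $n\ge3$ and $L$ has a root, then it has finite index by the normal subgroup theorem \cite[Chapter IV]{Mar}.

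For orthogonal vectors $e,v\in L$ with $Q(e)=0$, the Eichler transvection
$$T(e,v)x=x+\latt{x,e}v-\latt{x,v}e-Q(v)\latt{x,e}e$$
lies in $\tO^+(L)$ and is additive in $v$. If $v$ is a root, then $T(e,v)=\sigma_v\sigma_{v+e}\in W(L)$.

\subsection{Orthogonal modular forms}

Let $\Gamma\le\Orth^+(L)$ have finite index. A modular form of weight $k$ and character $\chi$ is a holomorphic function on $\cA(L)$, holomorphic at the cusps, with $F(tZ)=t^{-k}F(Z)$ for $t\in\CC^\times$ and $F\circ\gamma=\chi(\gamma)F$ for $\gamma\in\Gamma$. The forms with trivial character make up $M_*(\Gamma)$.

Let $n\ge 3$. By Koecher's principle the condition at the cusps is automatic, so nonzero forms have nonnegative weight, and forms of weight zero or without zeros are constant. By \cite{BB}, $\Gamma\backslash\cA(L)$ is a Zariski open subset of $\operatorname{Spec}M_*(\Gamma)$ whose complement has dimension at most two. In particular, $M_*(\Gamma)$ is free as soon as it has $n+1$ generators.

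A \emph{form of rational weight} is a holomorphic function on the universal cover of $\cA(L)$ with a positive power in some $M_k(\Gamma)$. If such a form $F$ has order $m$ along the mirror of $\sigma\in\Gamma$, then $F\circ\sigma=(-1)^mF$ near that mirror. If a possibly meromorphic form $F$ of weight $k$ has order $m$ along $r^\perp$, its \emph{quasi-pullback}
$$F|_r=\big(F/\latt{Z,r}^m\big)\big|_{r^\perp}$$
has weight $k+m$. For $m=-1$ we call it the \emph{residue}.

\begin{lemma}\label{lem:free}
Suppose that $n\ge3$ and that $M_*(\Gamma)$ is free, with generators of weights $k_0,\dots,k_n$.
\begin{itemize}
\item[(i)] $\Gamma$ is generated by reflections.
\item[(ii)] The Jacobian of the generators is a cusp form of weight $n+\sum k_i\ge 2n+1$. Its divisor is the sum of the mirrors of $\Gamma$.
\item[(iii)] A form $F$ of rational weight with even order along every mirror lies in $M_*(\Gamma)$.
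\end{itemize}
\end{lemma}

\begin{proof}
The generators identify $\Gamma\backslash\cA(L)$ with the complement of a set of codimension at least two in $\CC^{n+1}$. In codimension one, the quotient map ramifies exactly along the mirrors, with index two. Parts (i) and (ii) are standard consequences; see \cite{VP} and \cite[Theorem 3.5]{Wan}. For (iii), factor a power $F^d\in M_*(\Gamma)$ into irreducible polynomials. Each of them vanishes on $\cA(L)$ either simply, or doubly along mirrors. So all the exponents are divisible by $d$.
\end{proof}

\begin{lemma}\label{lem:chevalley}
Let $n\ge 3$ and let $\Gamma$ be a normal subgroup of a group $\Gamma_1\le\Orth^+(L)$ that is generated by reflections. If $M_*(\Gamma)$ is free, then so is $M_*(\Gamma_1)$.
\end{lemma}

\begin{proof}
Choose generators of $M_*(\Gamma)$ whose span is stable under the finite group $\Gamma_1/\Gamma$. This group then acts linearly on $\operatorname{Spec}M_*(\Gamma)=\CC^{n+1}$. A reflection in $\Gamma_1$ fixes the $n$-dimensional image of its mirror pointwise, so it acts as a linear reflection or trivially. By Chevalley's theorem \cite{Che}, the ring of invariants is free.
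\end{proof}

\subsection{Borcherds products}

For $r\in L'$ with $Q(r)>0$, put
$$\Sigma(r)=\{s\in r+L:\ Q(s)=Q(r)\}.$$
The Heegner divisor $H(r)$ is the sum of the hyperplanes $s^\perp$, $s\in\Sigma(r)$, each counted once. We use simplicity only through the following result.

\begin{theorem}[Borcherds]\label{th:borcherds}
Let $L$ be a simple lattice with $n\ge3$ that contains a root. For every $r$ as above there is a form $\psi_r$ of rational weight for $W(L)$ with divisor $H(r)$. Each element of $\tO^+(L)$ multiplies $\psi_r$ by a constant.
\end{theorem}

\begin{proof}
By \cite[Theorem 3.1]{Bo99}, \cite{McG} and \cite[Theorem 13.3]{Bo98}, some positive multiple of $H(r)$ is the divisor of a Borcherds product. Extract the corresponding root.
\end{proof}

When $r$ is a root we write $J=\psi_r$. Its divisor is the sum of all mirrors of $W(L)$.

Call $s$ a \emph{neighbor} of $r$ if $Q(s)=Q(r)$ and the hyperplanes $s^\perp$ and $r^\perp$ are distinct and meet. Then $r$ and $s$ span a positive definite plane, so
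\begin{equation}\label{eq:neighbor}
0<Q(r-s)<4Q(r).
\end{equation}

\begin{lemma}\label{lem:difference}
Let $r,r'\in L'$ with $Q(r)=Q(r')>0$. Suppose that a nonzero holomorphic form $F$ vanishes on $(r-s)^\perp$ for every neighbor $s\in\Sigma(r')$ of $r$. Then $(F/\psi_{r'})|_r$ is holomorphic.
\end{lemma}

\begin{proof}
Each hyperplane $s^\perp\neq r^\perp$ of $H(r')$ contributes $s^\perp\cap r^\perp=(r-s)^\perp\cap r^\perp$ to the divisor of $\psi_{r'}|_r$. Different neighbors $s$ give different hyperplanes $(r-s)^\perp$, because the line through $r$ and $s$ contains no third vector of norm $Q(r)$. Hence $\operatorname{div}(F|_r)\ge\operatorname{div}(\psi_{r'}|_r)$.
\end{proof}

\subsection{Poincar\'e series and the extension theorem}

We need the classical completeness theorem for Poincar\'e series; see \cite{God} and \cite[\S 5]{BB}.

\begin{theorem}\label{th:poincare}
Let $n\ge2$ and let $w\ge 2n-1$ be an integer. The series
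$$\sum_{\gamma\in\Gamma}\det(\gamma)\,\latt{\gamma Z,\overline Y}^{-w},\qquad Y\in\cA(L),$$
converge absolutely and locally uniformly, and they span the space of cusp forms of weight $w$ and character $\det$ for $\Gamma$.
\end{theorem}

We recall where the bound comes from. In the bounded realization centered at $Y$, the function $\latt{Z,\overline Y}^{-w}$ is constant. Up to constants, its Petersson norm is $N^{w/2}$ and the invariant measure is $N^{-n}dz$, where $N=1-2|z|^2+|z\cdot z|^2$. Since $N^s$ is integrable for $s>-1$, the series converges to an integrable form, and such a form is cuspidal. By unfolding, its Petersson product with a cusp form $h$ is a nonzero multiple of $h(Y)$, which gives completeness.

Given $r$, let $\Gamma_0\le\Orth^+(L_0)$ be the group induced by the stabilizer of $\{\pm r\}$ in $\Gamma$. If $\gamma r=\varepsilon r$, then $\det(\gamma|_{L_0})=\varepsilon\det(\gamma)$. So the residue of a form with character $\det$ for $\Gamma$ has character $\det$ for $\Gamma_0$.

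\begin{theorem}\label{th:extension}
Let $n\ge3$, and let $\Psi$ be a meromorphic modular form of integral weight and character $\det$ for $\Gamma$ whose zeros and poles are all simple. Suppose that the zeros are mirrors of $\Gamma$, that $r^\perp$ is a pole, and that the residue $g=\Psi|_r$ is a cusp form.
\begin{itemize}
\item[(i)] If $k+\wt g\ge 2n-1$, then every $F\in M_k(\Gamma_0)$ is the restriction of a form $\widehat F\in M_k(\Gamma)$ that vanishes on all poles of $\Psi$ outside the $\Gamma$-orbit of $r^\perp$.
\item[(ii)] If $\wt g\ge 2n-1$, then the restriction $M_*(\Gamma)\to M_*(\Gamma_0)$ is surjective, and $\Gamma$ permutes the poles of $\Psi$ transitively.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $w=k+\wt g$. For $Y\in\cA(L_0)$ define
$$P_Y(Z)=\sum_{\gamma\in\Gamma}\frac{\det(\gamma)}{\latt{\gamma Z,r}\,\latt{\gamma Z,\overline Y}^{w}}.$$
On a given compact set, \eqref{eq:majorant} shows that $|\latt{Z,s}|\ge1$ for all but finitely many $s\in\Gamma r$. By Theorem \ref{th:poincare}, $P_Y$ is therefore a meromorphic form of weight $w+1$ and character $\det$, with at most simple poles along the orbit of $r^\perp$. Its residue is
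$$\sum_{\gamma r=\pm r}\det(\gamma|_{L_0})\,\latt{\gamma Z,\overline Y}^{-w},$$
which is once or twice the Poincar\'e series of $Y$ for $\Gamma_0$. By Theorem \ref{th:poincare} for $\Gamma_0$, some linear combination $P$ of the $P_Y$ has the cusp form $Fg$ as its residue.

The form $P$ is odd under the reflections in $\Gamma$, so it vanishes on the zeros of $\Psi$. Its poles are among those of $\Psi$. Hence $\widehat F=P/\Psi$ is holomorphic. It has weight $k$, restricts to $F$, and vanishes on the poles of $\Psi$ outside the orbit of $r^\perp$.

(ii) Now (i) applies to all $k\ge 0$. The extension of $F=1$ has weight zero, so it is the constant $1$ and vanishes nowhere.
\end{proof}

\section{The \texorpdfstring{$U(a)\oplus U(b)\oplus A_1$}{U(a)+U(b)+A1} lattices}\label{sec:A1}

In this section we start the induction by extending modular forms from $L_0=U(a)\oplus U(b)$. Koecher's principle fails for $L_0$, so we first look at the cusps.

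\subsection{Orders at the cusps}

Let $L=L_0\oplus\ZZ\alpha$ with $Q(\alpha)=t$ be as in Theorem \ref{th:borcherds}. Let $e_1,e_2$ be a basis of a primitive isotropic plane $I\subset L_0$, and let $e_1^*,e_2^*$ be the dual basis of a complementary isotropic plane in $L_0\otimes\QQ$. For a suitable sign of $e_2$, the cone $\cA(L)$ consists of the multiples of
$$Z=e_1^*+\tau e_2^*+(\tau\omega-tz^2)e_1-\omega e_2+z\alpha,\qquad \tau,\omega\in\HH,\quad \operatorname{Im}\tau\operatorname{Im}\omega>t(\operatorname{Im}z)^2 .$$
The transvections $T(e_1,e_2)$, $T(e_1,\alpha)$ and $T(e_2,\alpha)$ fix $\tau$ and act by
\begin{equation}\label{eq:heisenberg}
\omega\mapsto\omega-1,\qquad z\mapsto z+1,\qquad (z,\omega)\mapsto(z+\tau,\ \omega+2tz+t\tau).
\end{equation}
Thus $\psi_r$ has a Fourier--Jacobi expansion with a nonzero leading term $\phi(\tau,z)e^{2\pi i\mu\omega}$. We call $\mu$ the \emph{order} of $\psi_r$ at $I$.

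\begin{lemma}\label{lem:cusp}
The divisor of $\phi$ is the sum of the hyperplanes $s^\perp$ of $H(r)$ with $s\perp I$. For each $\tau$ it has $2t\mu$ points $z$ modulo $\ZZ+\ZZ\tau$.
\end{lemma}

\begin{proof}
Let $(\tau,z)$ lie in a compact set and let $\operatorname{Im}\omega\to\infty$. Then $\|e_i\|_Z\to0$. If $Z\in s^\perp$ with $s\in\Sigma(r)$, then $\|s\|_Z^2=2Q(r)$, so by \eqref{eq:majorant} the integers $\latt{s,e_i}$ vanish once $\operatorname{Im}\omega$ is large. The equations of the hyperplanes with $s\perp I$ do not involve $\omega$, and the first claim follows from Hurwitz's theorem. By \eqref{eq:heisenberg}, $\phi(\tau,\cdot)$ is a theta function of degree $2t\mu$.
\end{proof}

\subsection{Modular forms on \texorpdfstring{$U(a)\oplus U(b)$}{U(a)+U(b)}}

For the rest of this section, $t=1$ and $(a,b)$ is one of the seven pairs in Table \ref{tab:elliptic}. We use the following classical facts about the genus zero group $G=\Gamma(a)\cap\Gamma_1(b)\le\SL_2(\ZZ)$.
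\begin{itemize}
\item $G$ is generated by its unipotent elements.
\item $M_*(G)=\CC[u_1,u_2]$. If $u_1^p$ and $u_2^q$ are the least powers of equal weight, then $u_1^p/u_2^q$ is a Hauptmodul.
\item The cusp form $\Delta$ in Table \ref{tab:elliptic} has no zero on $\HH$ and has order one at every cusp. Here the width of a cusp is defined by the unipotent elements of $G$; this matters only at the irregular cusp of $\Gamma_1(4)$.
\end{itemize}

\begin{table}[htbp]
\caption{Modular forms for $G$. The last two columns follow from Lemma \ref{lem:residue}.}\label{tab:elliptic}
\renewcommand\arraystretch{1.1}
\[
\begin{array}{cclccc}
(a,b)&\wt u_1,\ \wt u_2&\Delta&\wt\Delta&\wt f&\wt g\\
\hline
(1,1)&4,\ 6&\eta(\tau)^{24}&12&10&24\\
(1,2)&2,\ 4&\eta(\tau)^8\eta(2\tau)^8&8&6&12\\
(1,3)&1,\ 3&\eta(\tau)^6\eta(3\tau)^6&6&4&9\\
(1,4)&1,\ 2&\eta(\tau)^4\eta(2\tau)^2\eta(4\tau)^4&5&3&7\\
\hline
(2,2)&2,\ 2&\eta(\tau)^{12}&6&4&6\\
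(2,4)&1,\ 1&\eta(\tau)^4\eta(2\tau)^4&4&2&4\\
(3,3)&1,\ 1&\eta(\tau)^8&4&2&4\\
\hline
\end{array}
\]
\end{table}

Realize $L_0$ as the lattice of $X\in\Mat_2(\ZZ)$ with $X_{21}\equiv0\pmod{b/a}$, with $Q(X)=a\det X$. Then $L_0'$ is spanned by $E_{11}/a$, $E_{21}/a$, $E_{22}/a$ and $E_{12}/b$, where the $E_{ij}$ are the matrix units. We use the coordinates
\begin{equation}\label{eq:coordinates}
Z=\begin{pmatrix}\tau&z^2/a-\tau\omega\\ 1&-\omega\end{pmatrix}+z\alpha .
\end{equation}
A pair $(\beta,\gamma)\in\SL_2\times\SL_2$ acts by $X\mapsto\beta X\gamma^{-1}$, and on $z=0$ this is the usual action on $(\tau,\omega)\in\HH\times\HH$. The reflection $\iota(X)=-\operatorname{adj}X$ in the identity matrix interchanges $\tau$ and $\omega$.

\begin{lemma}\label{lem:group}
$\tO^+(L_0)$ is the image of $G\times G$, extended by $\iota$ if $a=1$. It is contained in $W(L)$.
\end{lemma}

\begin{proof}
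The group $G\times G$ acts trivially on $L_0'/L_0$ by inspection, and $\iota$ is the reflection in a root if $a=1$. Conversely, an element of $\tO^+(L_0)$ preserves $\Mat_2(\ZZ)$, which lies between $L_0$ and $L_0'$. So it has the form $\beta X\gamma^{-1}$ or $\beta\iota(X)\gamma^{-1}$ with $\beta,\gamma\in\SL_2(\ZZ)$. It acts trivially on $\Mat_2(\ZZ/a)$ and fixes $E_{12}$ modulo $b$. If $a>1$ the second form cannot occur, as the identity map is not an anti-automorphism of $\Mat_2(\ZZ/a)$. In the first form, $\beta$ and $\gamma$ are scalar modulo $a$ and upper triangular modulo $b$, with $\beta_{11}\gamma_{11}\equiv1\pmod b$. The only units modulo $b$ are $\pm1$, so $(\beta,\gamma)\in\pm(G\times G)$.

A nontrivial unipotent element of either factor fixes a primitive isotropic plane $I=\ZZ e_1+\ZZ e_2$ of $L_0$ and acts as $T(e_1,\lambda e_2)$ with $\lambda\in\QQ$. Such a map lies in $\tO^+(L_0)$ exactly when $\lambda\in\ZZ$. Finally, $T(e_1,e_2)=T(e_1,\alpha+e_2)T(e_1,\alpha)^{-1}$ lies in $W(L)$.
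\end{proof}

The proof also shows that the order at $I$ is normalized in the same way as the order at the corresponding cusp of $G$.

By Lemma \ref{lem:group}, $M_k(\tO^+(L_0))$ is $M_k(G)\otimes M_k(G)$ if $a>1$, and is the symmetric part of this space if $a=1$. Comparing monomials, we see that $M_*(\tO^+(L_0))$ is generated by
\begin{equation}\label{eq:generators}
\begin{cases}
u_1\otimes u_1,\quad u_2\otimes u_2,\quad u_1^p\otimes u_2^q+u_2^q\otimes u_1^p&\text{if }a=1,\\
u_i\otimes u_j\quad(1\le i,j\le 2)&\text{if }a>1.
\end{cases}
\end{equation}

\subsection{Modular forms on \texorpdfstring{$U(a)\oplus U(b)\oplus A_1$}{U(a)+U(b)+A1}}

Take $r=\alpha/2$. The divisor $H(r)$ consists of mirrors of $W(L)$, so we put $f=\psi_r^2$. Then $\Psi=J/f$ has simple poles on $H(r)$ and simple zeros on the other mirrors. Let $g=\Psi|_r$.

\begin{lemma}\label{lem:residue}
Up to nonzero constants, $f|_r=\Delta\otimes\Delta$ and $g=(\Delta\otimes\Delta)D$. Here $D=1$ if $a>1$, and $D=u_1^p\otimes u_2^q-u_2^q\otimes u_1^p$ if $a=1$.
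\end{lemma}

\begin{proof}
By \eqref{eq:neighbor}, $r$ has no neighbors in $\Sigma(r)$, so $f|_r$ has no zeros. The other mirrors that meet $r^\perp$ are those of the roots of $L_0$. There are none if $a>1$. If $a=1$, these roots are the matrices $\gamma\in\Gamma_0(b)=\pm G$, and their mirrors cut out the curves $\tau=\gamma\omega$. So $g$ and $D$ have the same divisor.

Now let $I\subset L_0$ be any primitive isotropic plane. The vectors of $\Sigma(r)$ orthogonal to $I$ form the set $\pm\alpha/2+I$, and their hyperplanes are $z\in\ZZ+\ZZ\tau$. The roots orthogonal to $I$ form the set $\pm\alpha+I$, and their hyperplanes are $2z\in\ZZ+\ZZ\tau$. By Lemma \ref{lem:cusp}, $\psi_r$ and $J$ have orders $1/2$ and $2$ at $I$, and their leading coefficients vanish simply on $z=0$. Hence $f|_r$ and $g$ have order one at every cusp in either variable.

In each asserted identity, the quotient of the two sides thus has no zeros or poles, even at the cusps. By the valence formula it has weight zero and is constant.
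\end{proof}

In particular $f$ and $J$ have integral weight. Their orders along the mirrors show that $f\in M_*(W(L))$ and that $J$ has character $\det$. Since $g$ is a cusp form, Theorem \ref{th:extension} applies to $\Psi$.

\begin{theorem}\label{th:A1}
For the seven lattices $L=U(a)\oplus U(b)\oplus A_1$ of Table \ref{tab:elliptic}, we have $\tO^+(L)=W(L)$, and $M_*(\tO^+(L))$ is free.
\end{theorem}

\begin{proof}
Let $W=W(L)$. By \eqref{eq:stabilizer} and Lemma \ref{lem:group}, the stabilizer of $r^\perp$ in $\tO^+(L)$ is $\tO^+(L_0)\times\{1,\sigma_\alpha\}$, and it lies in $W$. We will show that $W$ is transitive on the hyperplanes of $H(r)$ and that the forms \eqref{eq:generators} extend to $M_*(W)$. Transitivity gives $\tO^+(L)=W$. It also shows that $f$ generates the kernel of the restriction map, since forms in $M_*(W)$ have even order on mirrors. By induction on the weight, $M_*(W)$ is then generated by $f$ and the extensions.

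If $a=1$, then $\wt g\ge5$. Both claims follow from Theorem \ref{th:extension} (ii), and we obtain four generators.

Let $a>1$ and $k=\wt u_i$, so that $\wt f=2k$ and $\wt g=\wt\Delta=2k+2$. By Theorem \ref{th:extension} (i), $u_i\otimes u_j$ has an extension $x_{ij}$ that vanishes on the hyperplanes of $H(r)$ outside the orbit of $r^\perp$. Then $\det(x_{ij})$ vanishes on all of $H(r)$, so $\det(x_{ij})=cf$ with $c\in\CC$.

To see that $c\ne0$, expand a form $F\in M_k(W)$ in the coordinates \eqref{eq:coordinates} as $F_0+F_2z^2+O(z^4)$. For $\beta\in G$ and $j=\beta_{21}\tau+\beta_{22}$ we have
$$F\Big(\beta\tau,\ \frac zj,\ \omega-\frac{\beta_{21}z^2}{aj}\Big)=j^kF(\tau,z,\omega),$$
and likewise with $\tau$ and $\omega$ interchanged. Comparing coefficients of $z^2$, as in \cite[\S 3]{EZ}, shows that $F_2-\frac1{ak}\partial_\tau\partial_\omega F_0$ has weight $k+2$ for $G\times G$. It is a cusp form, because the zeroth Fourier--Jacobi coefficient of $F$ at any cusp is independent of $z$. As $k+2<\wt\Delta$, it is zero. Hence
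$$x_{ij}=u_i\otimes u_j+\frac{z^2}{ak}\,u_i'\otimes u_j'+O(z^4),\qquad \det(x_{ij})=\frac{z^2}{ak}\,(u_1u_2'-u_1'u_2)^{\otimes2}+O(z^4).$$
So $c\ne0$. On a hyperplane of $H(r)$ outside the orbit of $r^\perp$, the form $\det(x_{ij})$ would vanish to order at least four, whereas $f$ has order two. This proves transitivity. Since $f\in\CC[x_{ij}]$, the four forms $x_{ij}$ generate $M_*(W)$.
\end{proof}

\section{The \texorpdfstring{$U(a)\oplus U(b)\oplus R$}{U(a)+U(b)+R} towers}\label{sec:towers}

One statement covers every step of every tower.

\begin{theorem}\label{th:ascent}
Let $L$ be simple of signature $(n,2)$ with $n\ge4$. Let $r\in L'$ satisfy $1/4<Q(r)\le1/2$, and let $L_0$ be its orthogonal complement. If $M_*(\tO^+(L_0))$ is free, then $\tO^+(L)=W(L)$ and $M_*(\tO^+(L))$ is free.
\end{theorem}

\begin{proof}
Let $W=W(L)$. By Lemma \ref{lem:free} (i), $\tO^+(L_0)=W(L_0)\subset W$. Put $f=\psi_r$. No hyperplane of $H(r)$ is a mirror of $W$: if $s\in\Sigma(r)$ were proportional to a root $v$, the integer $|\latt{s,v}|=2\sqrt{Q(r)}$ would lie strictly between $1$ and $2$. So $\Psi=J/f$ has simple poles on $H(r)$ and simple zeros on the mirrors.

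\emph{The residue.} If $s\in\Sigma(r)$ is a neighbor of $r$, then $r-s\in L$ and $0<Q(r-s)<2$ by \eqref{eq:neighbor}. Thus $r-s$ is a root, and $g=\Psi|_r$ is holomorphic by Lemma \ref{lem:difference}. Under a reflection in $W(L_0)$ the vector $r$ is fixed, $f$ is even and $J$ is odd. Hence $f|_r$ has even order and $g$ has odd order along every mirror of $W(L_0)$. Let $J_0$ be the Jacobian of the generators of $M_*(W(L_0))$. By Lemma \ref{lem:free} (ii) and (iii), both $f|_r$ and $g/J_0$ lie in $M_*(W(L_0))$. It follows that $f$ and $J$ have integral weight, so $f\in M_*(W)$ and $\Psi$ has character $\det$. It also follows that $g$ is a cusp form with
$$\wt g\ge\wt J_0\ge 2n-1 .$$

\emph{The stabilizer.} We claim that the stabilizer of $\{\pm r\}$ in $\tO^+(L)$ lies in $W$, and that the group $\Gamma_0$ which it induces on $L_0$ has a free algebra. If $2r\notin L$, the stabilizer is $W(L_0)$ by \eqref{eq:stabilizer}, and the claim is clear. If $2r\in L$, then $Q(r)=1/2$. The form $f|_r$ has positive weight and hence a zero, so $r$ has a neighbor $s\in\Sigma(r)$. Then $r\pm s$ are orthogonal roots. The element $\sigma_{r+s}\sigma_{r-s}$ of $W$ sends $r$ to $-r$ and induces the reflection $\sigma_s$ on $L_0$. Together with $W(L_0)$ it generates the stabilizer, and $M_*(\Gamma_0)$ is free by Lemma \ref{lem:chevalley}.

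\emph{Conclusion.} By Theorem \ref{th:extension} (ii), $W$ is transitive on the hyperplanes of $H(r)$, and $M_*(W)\to M_*(\Gamma_0)$ is surjective. Transitivity shows that $\tO^+(L)=W$ and that the kernel is generated by $f$. So $M_*(W)$ is generated by $f$ and by extensions of the $n$ generators of $M_*(\Gamma_0)$.
\end{proof}

\begin{corollary}\label{cor:towers}
For the $19$ lattices in the second, third and fourth rows of Table \ref{tab:lattices}, we have $\tO^+(L)=W(L)$, and $M_*(\tO^+(L))$ is free.
\end{corollary}

\begin{proof}
For $l\ge2$, a minimal vector of $A_l'$ has $Q=l/(2l+2)$ and complement $A_{l-1}$. For $l\ge4$, the vector $(0,\dots,0,1)\in D_l'$ has $Q=1/2$ and complement $D_{l-1}$, where $D_3=A_3$. Start from Theorem \ref{th:A1} and apply Theorem \ref{th:ascent} repeatedly.
\end{proof}

\section{The \texorpdfstring{$U\oplus S_8$ and $U(2)\oplus S_8$}{U+S8 and U(2)+S8} lattices}\label{sec:S8}

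We reach these two lattices by going down one step from $L=U(a)\oplus U(2)\oplus A_2$, $a=1,2$. Let $e_1,e_2$ be an isotropic basis of $U(2)$ with $\latt{e_1,e_2}=2$, let $\alpha_1,\alpha_2$ be simple roots of $A_2$, and put
$$r=\tfrac12e_1+\tfrac13(2\alpha_1+\alpha_2),\qquad Q(r)=\tfrac13 .$$
The complement of $r$ in $U(2)\oplus A_2$ has the basis $e_2-e_1-\alpha_1-\alpha_2$, $\alpha_1-e_2$, $-\alpha_2$. Its Gram matrix
$\left(\begin{smallmatrix}-2&1&1\\1&2&1\\1&1&2\end{smallmatrix}\right)$
is the one that defines $S_8$. Thus $L_0=U(a)\oplus S_8$.

\begin{theorem}\label{th:S8}
For $L_0=U\oplus S_8$ and $L_0=U(2)\oplus S_8$, we have $\tO^+(L_0)=W(L_0)$, and $M_*(\tO^+(L_0))$ is free.
\end{theorem}

\begin{proof}
Let $\Gamma=\tO^+(L)$. Its algebra is free by Corollary \ref{cor:towers}. As in \S\ref{sec:towers}, $H(r)$ contains no mirror of $\Gamma$, so $f=\psi_r\in M_*(\Gamma)$ by Lemma \ref{lem:free} (iii). We first show that $f$ can be taken as one of the free generators.

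Let $v=(e_1+e_2)/2$, so that $Q(v)=1/2$. The reflections in the vectors of $\Sigma(v)$ preserve $L$, and they all act on $L'/L$ as $\sigma=\sigma_v$ does. So a form in $M_*(\Gamma)$ that is odd under $\sigma$ vanishes on $H(v)$. Choose generators that are even or odd under $\sigma$, and suppose that $f$ has no linear term in them. The form $f\circ\sigma$ has divisor $H(r')\neq H(r)$, where $r'=\sigma r=r-v$. Hence $f-f\circ\sigma$ is nonzero, odd and without linear term. It must involve an odd generator $F$ with $\wt F<\wt f$.

Since $f$ does not divide $F$, there is some $r_1\in\Sigma(r)$ such that $F$ does not vanish identically on $r_1^\perp$. If $s\in\Sigma(r')$ is a neighbor of $r_1$, then $r_1-s\in v+L$ and $0<Q(r_1-s)<4/3$, so $r_1-s\in\Sigma(v)$. By Lemma \ref{lem:difference}, $F/(f\circ\sigma)$ restricts to a nonzero holomorphic form of negative weight on $r_1^\perp$. This contradicts Koecher's principle.

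So the zero locus of $f$ in $\operatorname{Spec}M_*(\Gamma)=\CC^5$ is a coordinate space $\CC^4$. It contains $\Gamma\backslash H(r)$ with a complement of dimension at most two. In particular $\Gamma\backslash H(r)$ is smooth and irreducible. As $2r\notin L$, the stabilizer of $r^\perp$ in $\Gamma$ is $\tO^+(L_0)$. The finite map
$$\tO^+(L_0)\backslash\cA(L_0)\longrightarrow\Gamma\backslash H(r)$$
is therefore onto and generically injective, and hence an isomorphism. By Hartogs' theorem, modular forms for $\tO^+(L_0)$ extend to weighted homogeneous entire functions on $\CC^4$, and these are polynomials. Thus $M_*(\tO^+(L_0))=M_*(\Gamma)/(f)$ is free. Lemma \ref{lem:free} (i) gives $\tO^+(L_0)=W(L_0)$.
\end{proof}

\section{The remaining cases}

\subsection{Four known algebras}\label{sec:quoted}

The duals of $E_6$, $E_7$ and $E_8$ have no nonzero vectors with $Q\le1/2$, and for $2U(4)\oplus A_1$ the weights are too small for our Poincar\'e series. For these lattices we rely, as \cite{WW} does, on earlier results.

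\begin{theorem}\label{th:quoted}
\noindent
\begin{itemize}
\item[(i)] {\rm(\cite[Theorem 1.2]{WW20a} for $l=6,7$; \cite{HU} for $l=8$.)} The algebra $M_*(\tO^+(2U\oplus E_l))$ is free.
\item[(ii)] {\rm(\cite{Run}, in the form given in \cite[\S 3]{WW20b}.)} The algebra $\bigoplus_{k\ge0} M_{k/2}(W(2U(4)\oplus A_1),v_\Theta^k)$ is freely generated by the four theta constants of second order, where $v_\Theta$ is their multiplier system.
\end{itemize}
\end{theorem}

In (i) the discriminant kernel equals $W(L)$ by Lemma \ref{lem:free} (i). With Theorem \ref{th:A1}, Corollary \ref{cor:towers} and Theorem \ref{th:S8}, this accounts for all $32$ free algebras in Theorem \ref{th:main} (ii).

\subsection{The five exceptions}\label{sec:exceptions}

We verify the obstruction indicated in \cite{WW}. The lattice $2U(2)\oplus A_1(2)$ has no roots, so its group $W(L)$ is trivial. The other four have roots and are of the form $L_0\oplus\ZZ\alpha$, with $L_0=U\oplus U(b)$ and $Q(\alpha)\ge2$. If $I\subset L_0$ is a primitive isotropic plane, then $I^\perp=I\oplus\ZZ\alpha$ contains no root. By Lemma \ref{lem:cusp}, $J$ has order zero at $I$ and is not a cusp form. If $M_*(W(L))$ were free, the Jacobian of its generators would be a cusp form proportional to $J$ by Lemma \ref{lem:free} (ii). This completes the proof of Theorem \ref{th:main} (ii).

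\subsection{The maximal reflection groups}

Since $W(L)$ is normal in $\Orth_r(L)$, Lemma \ref{lem:chevalley} deduces Theorem \ref{th:main} (i) from part (ii) for every lattice other than $2U(4)\oplus A_1$ and the five exceptions.

Five of these six lattices share their orthogonal group with a lattice already treated; compare \cite[\S 8.3]{WW}. Indeed, rescaling and dualizing do not change the orthogonal group, and we have the following relations.
\begin{itemize}
\item With $\Lambda=2U\oplus A_1$, we have $2U(2)\oplus A_1(2)=\Lambda(2)$ and $2U(4)\oplus A_1\cong\Lambda'(4)$.
\item If $L=2U\oplus A_1(3)$ and $L_1=L'\cap\frac13L$, then $L=L_1\cap L_1'$ and $L_1(3)\cong2U(3)\oplus A_1$.
\item If $L=U\oplus U(b)\oplus A_1(2)$ with $b=1,2$ and $L_1=L+2L'$, then $L$ is the even sublattice of $L_1$, and $L_1'(2)\cong U(2)\oplus U(2/b)\oplus A_1$.
\end{itemize}

The last lattice is $2U\oplus A_1(4)$. Let $e_i,e_i'$ ($i=1,2$) be standard bases of the two copies of $U$ in $\Lambda=2U\oplus\ZZ\alpha$. Then
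$$\Lambda/2\Lambda=V_1\perp V_2\perp\FF_2\alpha,\qquad V_i=\FF_2(e_i+\alpha)+\FF_2(e_i'+\alpha),$$
and $Q$ is odd on the nonzero vectors of each summand. Let $K$ and $N$ be the preimages in $\Lambda$ of $V_1+V_2$ and $V_1+\FF_2\alpha$. Clearly $N\cong U\oplus U(4)\oplus A_1$. With the isotropic vector $v=e_1+e_1'+e_2-e_2'$ we have
$$K=\{x\in\Lambda:\ \latt{x,\alpha+2v}\in4\ZZ\},\qquad \alpha+2v=T(v,-\alpha)\alpha,$$
so $K\cong 2U\oplus2\ZZ\alpha=2U\oplus A_1(4)$.

The group $K'/K$ is cyclic, so $\Orth^+(K)\subset\Orth^+(\Lambda)=\tO^+(\Lambda)$. Every reflection in $\Orth^+(K)$ or in $W(N)$ is therefore of the form $\sigma_x$ for a root $x$ of $\Lambda$. Such a reflection preserves a subspace of $\Lambda/2\Lambda$ exactly when the class of $x$ lies in that subspace or is orthogonal to it. Since $Q(x)$ is odd, for both $K$ and $N$ this says that the class of $x$ lies in one of the three summands. Hence
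$$W(N)\subset\Orth_r(K)\subset\Orth^+(N).$$
By Theorem \ref{th:A1} and Lemma \ref{lem:chevalley}, $M_*(\Orth_r(K))$ is free. This completes the proof of Theorem \ref{th:main}. \qed

\end{document}
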